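\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\def\eop{\hspace*{\fill}{\footnotesize$\blacksquare$}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mL}{\mathcal{L}}

\title[The degree problem for translation nets]{The degree problem for translation nets, nets of even order and groups of class $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the extremal problem for translation nets whose translation group is not elementary abelian, by showing that such a net of order $q$ has at most $\max\{q^{2/3}+1,\,10\sqrt q\}$ parallel classes. The value $q^{2/3}+1$ is reached whenever $q$ is the cube of an odd prime power. The best previous bound, due to Hachenberger, is about $q/p^2$ when $q$ is a power of the prime $p$. For even $q$ we obtain the bound $10\sqrt q$, which has the correct order of magnitude for all powers of $2$. This is a case of a structure theorem: for $p\neq 3$, the translation group of a net with more than $10\sqrt q$ parallel classes has exponent $p$ and class at most $2$.
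\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a group $G$ of order $q^2>1$, let $T(G)$ be the largest number of subgroups of order $q$ which pairwise intersect trivially. The cosets of such subgroups are the lines of a translation net, and every translation net arises in this way \cite{Spr}. These families also yield mutually orthogonal Latin squares, partial difference sets and Hadamard difference sets; see the survey \cite{HJ}. One always has $T(G)\le q+1$, with equality for elementary abelian groups, and by a classical theorem of Andr\'e for no other groups. The central existence problem of the theory asks how large $T(G)$ can be if $G$ is {\em not} elementary abelian. We call it the {\em degree problem}.

Abelian groups were settled by Bailey and Jungnickel \cite{BJ}. General bounds were given by Sprague \cite{Spr} and Jungnickel \cite{Ju}. Frohardt \cite{Fro} proved that a group of order $2^{2n}$ with $n\ge4$ and $T(G)\ge 2^{n-1}$ is elementary abelian. Hachenberger took up odd primes in \cite{H92}, and then obtained the following result, which to our knowledge has not been improved.

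\begin{theorem}[D. Hachenberger \cite{H93}, 1993]
\label{hach}
If $G$ has order $p^{2n}$, with $p$ prime and $n\ge 4$, and $G$ is not elementary abelian, then $T(G)\le (p^{n-1}-1)/(p-1)$.
\end{theorem}

For a fixed prime this bound is a constant fraction of $q$, whereas the known examples are much smaller. Abelian groups reach $\sqrt q+1$, and in \cite{H92} one finds nonabelian groups of order $p^6$ with $T(G)\ge p^2+1$ for all odd primes $p$. In this paper we show that the last examples indicate the true answer.

\begin{theorem}
\label{main}
If a group $G$ of order $q^2$ is not elementary abelian, then
\[
T(G)\ \le\ \max\{q^{2/3}+1,\ 10\sqrt q\}.
\]
In particular $T(G)\le q^{2/3}+1$ if $q\ge 10^6$. Whenever $q$ is the cube of an odd prime power, some nonabelian group of order $q^2$ has $T(G)\ge q^{2/3}+1$.
\end{theorem}

So the maximum is exactly $q^{2/3}+1$ for all odd prime power cubes $q\geq 10^6$. The bound is stronger than Theorem \ref{hach} as soon as $n\ge6$ and $q\ge10^6$. In the even case studied by Frohardt, the answer is different.

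\begin{theorem}
\label{struct}
Let $G$ be a group of order $q^2$ with $T(G)>10\sqrt q$. Then $G$ is a $p$-group, and if $p\ne3$ it has exponent $p$ and class at most $2$. In particular, if $q$ is even then $G$ is elementary abelian. On the other hand, for every power $q$ of $2$, some group of order $q^2$ which is not elementary abelian has $T(G)>\sqrt{q/8}$.
\end{theorem}

The proof has some resemblance to Thas's treatment \cite{Thas} of another problem of Frohardt, on $2$-groups with a Kantor family. There the squares and commutators are located inside one central subgroup, and a count in that subgroup is compared with a count of centralizers. This gives a square root inequality which ties the Frattini subgroup to the parameters of the geometry. A net comes with no distinguished central subgroup. We attach to each component a central section of $G$, in which its commutators and $p$-th powers are separated from those of its competitors, and we count there. The section used for a component depends on its {\em depth}. Components of depth different from $2$ obey a square root bound, and the exponent $2/3$ comes from depth $2$. No result of \cite{Thas} is needed.

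\begin{remark}{\rm
If $q=p^n$ is odd and not a cube, Corollary \ref{floor} gives a further bound, which is better for large $p$. We do not determine the order of magnitude of the maximum for these $q$. We also have not tried to optimize the constant $10$.}
\end{remark}

\subsection*{Organization}

Sections \ref{defs} and \ref{notation} fix terminology and notation. In section \ref{prep} we introduce the depth, and bound the number of components of each depth. The structural part of Theorem \ref{struct} is proved in section \ref{even}, and the bound of Theorem \ref{main} in section \ref{solution}. The examples are in section \ref{examples}.

\section{Summary of definitions}
\label{defs}

\subsection{Translation nets}

A {\em net} of {\em order} $q$ and {\em degree} $T$ consists of $q^2$ points and $T$ partitions (``parallel classes'') of the point set into $q$ lines of size $q$, such that lines in different classes meet in exactly one point. It is a {\em translation net} with {\em translation group} $G$ if $G$ is an automorphism group which is sharply transitive on the points and fixes each parallel class.

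The stabilizers of the lines through a point then form a {\em partial congruence partition} (PCP) of $G$. This is a set of subgroups of order $q$, the {\em components}, which pairwise intersect trivially. Conversely, the cosets of the components of a PCP form a translation net. Distinct components $H,K$ satisfy $G=HK$, and counting elements gives $T\le q+1$.

The following reduction is known (cf.\ \cite{Fro,Ju}).

\begin{lemma}
\label{sylow}
If $|G|=q^2$ and $q$ is not a prime power, then $T(G)<\sqrt q+1$.
\end{lemma}

{\em Proof.}\quad
Choose a prime $p$ dividing $q$ such that the $p$-part $q_p$ of $q$ is less than $\sqrt q$, and let $P$ be a Sylow $p$-subgroup of $G$. If $H\ne K$ are components and $g=hk$ with $h\in H$, $k\in K$, then $H^g\cap K=(H\cap K)^k=1$. So we may conjugate a Sylow $p$-subgroup of each component into $P$ and obtain a PCP of $P$. Hence $T(G)\le q_p+1$. \eop

\subsection{The lower $p$-central series}
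\label{series}

For a finite $p$-group $G$, put $P_1=G$ and $P_{c+1}=[P_c,G]P_c^p$. Then $P_2$ is the Frattini subgroup, and $L_c=P_c/P_{c+1}$ is an $\F_p$-space, written additively. We use the following standard facts \cite[chapter VIII]{HB}.
\begin{itemize}
\item[(a)] Commutation makes $\bigoplus_cL_c$ a graded Lie algebra over $\F_p$.
\item[(b)] Taking $p$-th powers induces maps $L_c\to L_{c+1}$, $a\mapsto a^p$. They are linear, except that for $p=2$ and $c=1$ one has $(a+b)^2=a^2+b^2+[a,b]$.
\item[(c)] The space $L_{c+1}$ is spanned by $[L_c,L_1]$ and $L_c^p$.
\end{itemize}

\subsection{Quadratic forms}
\label{quad}

A nonzero quadratic form on a finite $\F_p$-space is nonzero on a proportion at least $(1-1/p)^2$ of the vectors. Indeed, if all its zeros lie in the radical of its polar form, they form a proper subspace. Otherwise the form reads $\xi_1\xi_2+\psi(\xi_3,\xi_4,\ldots)$ in suitable coordinates, and for $\xi_1\ne0$ only one value of $\xi_2$ gives a zero.

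\section{Notation}
\label{notation}

By Lemma \ref{sylow} we only have to consider $p$-groups.
{\bf Up to the end of section \ref{solution}, $G$ is a $p$-group of order $q^2$ which is not elementary abelian, and $\mH$ is a PCP of $G$ with $T>10\sqrt q$ components.}
As $T\le q+1$ and $q$ is a prime power, we have $q>100$ and $T>100$.

Let $\Phi\neq 1$ be the Frattini subgroup, and put $V=G/\Phi$, $F=|\Phi|$ and $v=|V|$, so that $Fv=q^2$. For $H\in\mH$, let $U_H$ be the image of $H$ in $V$, and put
\[
x_H=|H\cap\Phi|,\qquad y_H=|V:U_H|.
\]
Then $y_H\ge p$ and $x_H/y_H=F/q=q/v$. For $H\ne K$ we have $U_H+U_K=V$, so the annihilators of $U_H$ and $U_K$ in the dual of $V$ intersect trivially. Hence
\begin{equation}
\label{pack}
\sum_{H\in\mH}(x_H-1)\le F-1,\qquad \sum_{H\in\mH}(y_H-1)\le v-1 .
\end{equation}
In particular $v>(p-1)T$, and therefore $F<q^{3/2}$. Finally, we put
\[
\mu=\Big(\frac{p}{p-1}\Big)^{3/2}\sqrt q .
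\]

\section{Preliminary properties, and reduction to components of depth at most $2$}
\label{prep}

\subsection{The depth of a component}

Let $d\ge2$ be maximal with $P_d\ne1$. Define subspaces $N_c\le L_c$ by $N_d=0$ and
\[
N_c=\{a\in L_c\ |\ [a,V]\subseteq N_{c+1},\ a^p\in N_{c+1}\}\qquad(2\le c<d).
\]
Put $W_1=V$, and $W_c=L_c/N_c$ for $2\le c\le d$. By \ref{series}(c) and downward induction, every $W_c$ is nonzero. Commutators and powers induce maps $W_c\times V\to W_{c+1}$ and $W_c\to W_{c+1}$, and from now on $[a,b]$ and $a^p$ refer to these maps. By construction,
\begin{equation}
\label{nondeg}
\mbox{if $2\le c<d$ and $a\in W_c$ satisfies $[a,V]=0$ and $a^p=0$, then $a=0$.}
\end{equation}

For $H\in\mH$, let $H_c$ be the image of $H\cap P_c$ in $W_c$; thus $H_1=U_H$. Both $[H_c,U_H]$ and $H_c^p$ lie in $H_{c+1}$. The product of the indices of the images of the groups $H\cap P_c$ in the spaces $L_c$ is $|G:H|$, so
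\begin{equation}
\label{indices}
\prod_{c=1}^d|W_c:H_c|\ \le\ q .
\end{equation}

The {\em depth} of $H$ is the largest $c\in\{2,\ldots,d\}$ such that $[H_{c-1},U_H]\ne0$ or $H_{c-1}^p\ne0$. If there is no such $c$, the depth is $1$. A component of depth $c\ge2$ has $H_c\ne0$. Let $T_c$ be the number of components of depth $c$.

\begin{lemma}[Separation]
\label{sep}
Let $2\le c\le d$. Distinct components $H,K$ of depth at most $c$ satisfy $H_c\cap K_c=0$. In particular $T_c\le |W_c|-1$.
\end{lemma}

{\em Proof.}\quad
If $c=d$, then $H_c=H\cap P_d$ and $K_c=K\cap P_d$. If $c<d$ and $a\in H_c\cap K_c$, then the definition of depth gives $a^p=0$ and $[a,U_H]=[a,U_K]=0$. As $U_H+U_K=V$, we get $a=0$ from (\ref{nondeg}). \eop

\subsection{Isotropic components}

\begin{lemma}
\label{iso}
Let $\beta$ be a nonzero alternating or symmetric bilinear form on $V$, and let $\mC$ be a set of at least two components $H$ with $\beta(U_H,U_H)=0$. Let $Z$ be the preimage in $G$ of the radical of $\beta$. Then $|G:Z|=R^2$ for a power $R>1$ of $p$, and every $H\in\mC$ satisfies
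\[
|\mC|-1\le R\le y_H,\qquad |H\cap Z|=q/R .
\]
Moreover $|\mC|\le\sqrt q+1$.
\end{lemma}

{\em Proof.}\quad
The images of the members of $\mC$ in the nondegenerate space $G/Z$ are totally isotropic, so they have at most half its dimension. Any two of them span $G/Z$. So they all have the same order $R$, with $R^2=|G:Z|$, and they pairwise intersect trivially. This gives $|\mC|\le R+1$, $R\le y_H$ and $|H\cap Z|=q/R$. Now $Z\ge\Phi\ne1$ has order $(q/R)^2$, and the groups $H\cap Z$ form a PCP of $Z$. Hence also $|\mC|\le q/R+1$. \eop \\

Let $\mL$ be the set of components of depth at most $2$. For a nonzero linear form $\lambda$ on $W_2$, put
\[
\mJ_\lambda=\{H\in\mH\ |\ \lambda([U_H,U_H])=\lambda(U_H^p)=0\},\qquad
\mI_\lambda=\{H\in\mL\ |\ \lambda(H_2)=0\}.
\]
Then $\mI_\lambda\subseteq\mJ_\lambda$. Write $k_\lambda=|\mI_\lambda|$ and $X_\lambda=\sum_{H\in\mI_\lambda}x_H$.

\begin{lemma}
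\label{lam}
{\rm (i)} We have $|\mJ_\lambda|\le\sqrt q+1$. In particular $T_1\le\sqrt q+1$.

{\rm (ii)} If $k_\lambda\ge2$, there is a power $R$ of $p$ such that $X_\lambda\le q/R$ and $k_\lambda-1\le R\le y_H$ for all $H\in\mI_\lambda$.
\end{lemma}

{\em Proof.}\quad
We may suppose that $\mJ_\lambda$ has two members $H,K$. Put $\beta(a,b)=\lambda([a,b])$. If $\beta=0$, then $a\mapsto\lambda(a^p)$ is linear on $V$ (also when $p=2$) and vanishes on $U_H+U_K=V$, so $\lambda=0$ by \ref{series}(c). Hence $\beta\ne0$, and Lemma \ref{iso} applies. Since components of depth $1$ belong to every $\mJ_\lambda$, this proves (i), and all of (ii) except the bound on $X_\lambda$.

Let $Z$ and $R$ be as in Lemma \ref{iso}, and let $N$ be the kernel of $\lambda$ viewed as a homomorphism on $\Phi$. Then $N$ is normal in $G$, and $Z/N$ is central in $G/N$. A fixed nontrivial character of $\Phi/N$ has $|Z:\Phi|$ extensions to the abelian group $Z/N$. Let $H\in\mI_\lambda$. As $H\cap\Phi\le N$, exactly $|Z:(H\cap Z)\Phi|$ of these extensions are trivial on $H\cap Z$. This is a proportion
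\[
\frac{1}{|(H\cap Z)\Phi:\Phi|}=\frac{Rx_H}{q}
\]
of them. For distinct $H,K\in\mI_\lambda$ we have $Z=(H\cap Z)(K\cap Z)$, so no extension is trivial on both factors. It follows that $RX_\lambda/q\le1$. \eop

\subsection{The square root inequality}

Let $H$ have depth $c\geq 2$. If $c=2$, put $E=V$ and $E_H=U_H$. If $c\ge3$, put $E=W_{c-1}\oplus V$ and $E_H=H_{c-1}\oplus U_H$.

\begin{lemma}
\label{root}
Let $\mC$ be a set of components of the same depth $c\ge2$. Suppose that for each $H\in\mC$ there is a nonzero quadratic form on $E_H$ which vanishes on $E_H\cap E_K$ for all $K\in\mC\setminus\{H\}$. Then $|\mC|\le\mu$.
\end{lemma}

{\em Proof.}\quad
The sets on which these forms are nonzero are pairwise disjoint subsets of $E$. The subspaces $H_c$ are nonzero and pairwise intersect trivially. So \ref{quad} and Lemma \ref{sep} give
\[
\sum_{H\in\mC}\frac1{|E:E_H|}\le\Big(\frac p{p-1}\Big)^2,\qquad
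\sum_{H\in\mC}\frac1{|W_c:H_c|}\le\frac p{p-1}.
\]
By (\ref{indices}) we have $|E:E_H|\cdot|W_c:H_c|\le q$, because the layers involved ($1$ and $2$, or $1$, $c-1$ and $c$) are distinct. The Cauchy--Schwarz inequality now yields
\[
|\mC|^2\le\Big(\sum_{H\in\mC}\frac1{|E:E_H|}\Big)\Big(\sum_{H\in\mC}\frac q{|W_c:H_c|}\Big)\le\mu^2 .
\]
\eop

\begin{lemma}
\label{deep}
We have $\sum_{c\ge3}T_c<3\mu$. If $p=2$, then even $\sum_{c\ge2}T_c<3\mu$.
\end{lemma}

{\em Proof.}\quad
Let $H$ have depth $c\ge3$. For a suitable linear form $\ell$ on $W_c$, one of the quadratic forms
\[
(a,b)\mapsto\ell([a,b]),\qquad (a,b)\mapsto\ell(a^p)^2
\]
is nonzero on $E_H$. If $K\ne H$ has depth $c$ and $(a,b)\in E_H\cap E_K$, then $[a,b]$ and $a^p$ lie in $H_c\cap K_c=0$. So $T_c\le\mu$ by Lemma \ref{root}.

If $p=2$ and $H$ has depth $2$, then squaring is not identically zero on $U_H$, by \ref{series}(b). A suitable form $a\mapsto\ell(a^2)$ shows in the same way that $T_2\le\mu$.

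For each $c$ under consideration, write $|W_c|=q^{\theta_c/2}$. If $\theta_c\ge1$, then $T_c\le\theta_c\mu$. If $\theta_c<1$, convexity gives $T_c\le q^{\theta_c/2}-1\le\theta_c(\sqrt q-1)\le\theta_c\mu$. Since $\prod_{c\ge2}|W_c|\le F<q^{3/2}$, the sum of the $\theta_c$ is less than $3$. \eop

\section{Nets of even order, and groups of exponent $p$}
\label{even}

We now prove the structural part of Theorem \ref{struct}.

\subsection*{The prime $p$ is odd}

If $p=2$, then Lemmas \ref{lam}(i) and \ref{deep} give
\[
T<\sqrt q+1+3\sqrt{8q}<9.5\sqrt q+1<10\sqrt q,
\]
a contradiction. \hfill{\bf QED}

\subsection*{If $p\ge5$, then $d=2$ and $G$ has exponent $p$}

Here $\mu<1.4\sqrt q$, so the same lemmas give
\begin{equation}
\label{many}
T_2>10\sqrt q-(\sqrt q+1)-4.2\sqrt q>4\sqrt q .
\end{equation}

Suppose first that the power map $V\to W_2$ is nonzero. Choose $\ell$ such that the linear form $a\mapsto\ell(a^p)$ is nonzero. It vanishes on at most one space $U_H$. By Lemma \ref{sep} it vanishes on $U_H\cap U_K$ for distinct $H,K$ of depth $2$. Applying Lemma \ref{root} to its square, we get $T_2\le\mu+1$, against (\ref{many}). So $V^p=0$, and $W_2$ is spanned by commutators.

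Suppose that $d\ge3$. If the power map $W_2\to W_3$ is nonzero, choose a nonzero form on $W_2$ of the shape $\lambda(a)=\ell(a^p)$. Every component of depth $2$ has $H_2^p=0$, and so lies in $\mJ_\lambda$. Then $T_2\le\sqrt q+1$, against (\ref{many}). So $W_3\ne0$ is spanned by the elements $[[a,b],e]$ with $a,b,e\in V$.

If $[[a,b],a]=0$ for all $a,b\in V$, then $[[a,b],e]$ is alternating in its three arguments. The Jacobi identity then gives $3[[a,b],e]=0$, which is impossible. So there are $b\in V$ and a linear form $\ell$ on $W_3$ for which
\[
\varphi(a)=\ell([[a,b],a])
\]
is a nonzero quadratic form on $V$. Let $H\ne K$ have depth $2$, and write $b=b'+b''$ with $b'\in U_H$ and $b''\in U_K$. For $a\in U_H\cap U_K$ we have $[[a,b'],a]\in[H_2,U_H]=0$, and similarly for $b''$. So $\varphi$ vanishes on $U_H\cap U_K$.

By Lemma \ref{root}, at most $\mu$ components of depth $2$ have $\varphi(U_H)\ne0$. By Lemma \ref{iso}, applied to the polar form of $\varphi$, at most $\sqrt q+1$ components have $\varphi(U_H)=0$. Thus $T_2<2.4\sqrt q+1$, which again contradicts (\ref{many}).

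Hence $d=2$, so that $G$ has class at most $2$ and $W_2=\Phi$. Now $V^p=0$ means that $G$ has exponent $p$. \hfill{\bf QED}

\section{Solution of the degree problem}
\label{solution}

{\bf From now on $p$ is odd.} Put
\[
u=|\mL|-1,\qquad s=T-|\mL|,\qquad \omega=|W_2|,\qquad w_H=|H_2|\le x_H .
\]
Since $\mu<1.838\sqrt q$, Lemma \ref{deep} gives
\begin{equation}
\label{su}
s<5.52\sqrt q<0.552\,T,\qquad u=T-1-s>4\sqrt q .
\end{equation}
Also $u\le q$, and $v>2u$ by (\ref{pack}).

\begin{lemma}
\label{double}
For every $H\in\mL$ we have
\begin{equation}
\label{local}
\sum_{K\in\mL\setminus\{H\}}\Big(\frac{\omega}{w_Hw_K}-1\Big)\ \le\ y_H\Big(\frac\omega{w_H}-1\Big).
\end{equation}
Furthermore,
\begin{equation}
\label{global}
u(u^2-\omega)\ \le\ (\omega+u)\min\{q,\ v+u\},
\end{equation}
and $\omega>7.5\,u$.
\end{lemma}

{\em Proof.}\quad
By Lemma \ref{sep}, distinct $H,K\in\mL$ lie together in $\mI_\lambda$ for exactly $\omega/(w_Hw_K)-1$ nonzero forms $\lambda$. So the left side of (\ref{local}) is the sum of $k_\lambda-1$ over the $\omega/w_H-1$ nonzero forms with $H\in\mI_\lambda$. Each term is at most $y_H$ by Lemma \ref{lam}(ii), and (\ref{local}) follows.

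Put $S=\sum_{H\in\mL}w_H$; then $S\le\omega+u$ by Lemma \ref{sep}. Multiply the left side of (\ref{local}) by $w_H$ and sum over $H\in\mL$. The result is
\[
A:=u\Big(\omega\sum_{K\in\mL}\frac1{w_K}-S\Big)=\sum_{\lambda\ne0}(k_\lambda-1)\sum_{H\in\mI_\lambda}w_H .
\]
By (\ref{local}) and (\ref{pack}), $A\le(\omega-1)\sum_{H\in\mL}y_H\le(\omega-1)(v+u)$. By Lemma \ref{lam}(ii), each term of the sum over $\lambda$ is at most $q$, so also $A\le(\omega-1)q$. In the other direction, Cauchy--Schwarz gives
\[
A\ \ge\ u\Big(\frac{\omega(u+1)^2}{\omega+u}-(\omega+u)\Big)=\frac{u(\omega-1)(u^2-\omega)}{\omega+u}.
\]
This proves (\ref{global}). In particular $u(u^2-q)\le\omega(q+u)\le2q\omega$. As $u^2-q>15q$ by (\ref{su}), we get $\omega>7.5\,u$. \eop \\

Write $Q=q^{1/3}$; for the moment this is only a real number.

\subsection*{If $d\ge3$, then $T\le Q^2+1$}

By section \ref{even} we have $p=3$. Put $\nu=|P_3|\ge3$, so that $\omega v\le q^2/\nu$. From (\ref{global}), $u<v/2$ and $u<\omega/7.5$ we obtain
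\[
u^3\le\omega v+2u\omega+uv+u^2<\Big(1+1+\frac2{15}+\frac1{15}\Big)\omega v\le\frac{2.2\,q^2}{\nu}.
\]
Suppose that $T-1>Q^2$. Then $u<(2.2/\nu)^{1/3}(T-1)$.

If $\nu\le9$, then $s\le(\nu-1)/2\le4$, because every component of depth at least $3$ meets $P_3$ nontrivially. So $T-1=u+s<0.91(T-1)+4$, and $T<46$.

If $\nu\ge27$, then (\ref{su}) gives $T-1<0.44(T-1)+0.552\,T$, and $T<70$.

Both conclusions contradict $T>100$. \hfill{\bf QED}

\subsection*{The case $d=2$: a smallest component}

{\bf For the rest of the proof of Theorem \ref{main}, $d=2$.} Then $\mL=\mH$, $u=T-1$, $W_2=\Phi$, $\omega=F$ and $w_H=x_H$.

If $F\le v$, put $f=F$ and $m_H=x_H$. If $F>v$, put $f=v$ and $m_H=y_H$. In both cases
\[
2u<f\le q,\qquad \sum_{H\in\mH}(m_H-1)\le f-1,\qquad \frac{F}{x_Hx_K}=\frac f{m_Hm_K}.
\]
Choose $H$ such that $m:=m_H$ is minimal. The right side of (\ref{local}) is less than $y_HF/x_H=q$, so
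\begin{equation}
\label{small}
\sum_{K\ne H}\frac f{m\,m_K}<q+u .
\end{equation}
Since $\sum_{K\ne H}m_K<f+u$, Cauchy--Schwarz gives
\begin{equation}
\label{mlow}
m>\frac f{f+u}\cdot\frac{u^2}{q+u}.
\end{equation}
Here $f/(f+u)>2/3$, $q+u\le2q$ and $u>9.9\sqrt q$. Therefore
\begin{equation}
\label{mup}
m\ge33,\qquad\mbox{and also}\qquad u(m-1)<f\le q ,
\end{equation}
the latter by the minimality of $m$.

{\bf Assume now, for a contradiction, that $u>Q^2$.}

\subsection*{The number $Q$ is a power of $p$, $F=q$, and $x_K\ge Q$ for all $K\in\mH$}

By (\ref{mup}) we have $m-1<Q$ and $f/(f+u)>(m-1)/m$. Substituting the latter in (\ref{mlow}), we find
\[
m+2>\frac{m^2}{m-1}>\frac{u^2}{q+u}>\frac{Q^2}{Q+1}>Q-1 .
\]
So $m-1<Q<m+3$. As $m\ge33$, the ratio $m/Q$ lies between $0.9$ and $1.1$. But this ratio is an integral power of $p^{1/3}>1.4$, and hence $m=Q$. Now $f>Q^2(Q-1)>q/p$ forces $f=q$. Thus $F=v=q$, and $x_K=m_K\ge Q$ for all $K$. \hfill{\bf QED}

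\subsection*{The final count}

Since $Q$ is an integer, $T\ge Q^2+2$. By (\ref{pack}),
\[
D:=\sum_{K\in\mH}(x_K-Q)\ \le\ Q^3-1-(Q^2+2)(Q-1)=(Q-1)^2 .
\]
Fix a component $H$ and a nontrivial element $z\in H\cap\Phi$. Choose $\lambda$ uniformly at random among the linear forms on $\Phi$ with $\lambda(z)=1$. Then $H\notin\mI_\lambda$, and each $K\ne H$ belongs to $\mI_\lambda$ with probability exactly $1/x_K$, since $z\notin K$. Hence
\begin{equation}
\label{mean}
\E(X_\lambda)=T-1 .
\end{equation}
Two distinct components $K,K'$ both belong to $\mI_\lambda$ with probability $0$ or $1/(x_Kx_{K'})$, according as $z$ does or does not lie in $(K\cap\Phi)(K'\cap\Phi)$. So the nonnegative random variable
\[
Y_\lambda=\sum_{K\in\mI_\lambda}(x_K-Q)=X_\lambda-k_\lambda Q
\]
satisfies
\[
\E(Y_\lambda^2)\le\Big(\sum_K\frac{x_K-Q}{x_K}\Big)^2+\sum_K\frac{(x_K-Q)^2}{x_K}\le\frac{D^2}{Q^2}+D<2Q^2 .
\]

If $k_\lambda>Q/3+1$, then the power $R$ of $p$ in Lemma \ref{lam}(ii) exceeds $Q/p$. So $R\ge Q$, and $X_\lambda\le Q^2$. If $k_\lambda\le Q/3+1$, then $Q\ge33$ gives $X_\lambda\le Y_\lambda+Q^2/2$. Since $(Y_\lambda-Q^2)^2\ge0$, we have in both cases
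\[
X_\lambda\le Q^2+\frac{Y_\lambda^2}{2Q^2}.
\]
Taking expectations and using (\ref{mean}), we obtain $T-1<Q^2+1$. This contradicts $T\ge Q^2+2$. \hfill{\bf QED} \\

This proves the bound in Theorem \ref{main}. For $q\ge10^6$ one has $10\sqrt q\le q^{2/3}$. \eop \\

The same inequalities give more when $q$ is not a cube.

\begin{corollary}
\label{floor}
If $G$ has order $q^2$ with $q=p^n$, and $G$ is not elementary abelian, then $T(G)\le\max\{3p^{\lfloor2n/3\rfloor},\ 10\sqrt q\}$.
\end{corollary}

{\em Proof.}\quad
Suppose that $T>10\sqrt q$. Then $p$ is odd, and for $p=3$ the claim follows from Theorem \ref{main}. Let $p\ge5$. Then $d=2$, so (\ref{small}) and (\ref{mup}) hold; they were obtained without assuming $u>Q^2$. Put $k=\lceil n/3\rceil$ and $M_K=m_Kq/f$, which is a power of $p$ with $M_K\ge m$.

As $m_K\le\frac{33}{32}(m_K-1)$, we have $\sum_KM_K<\frac{33}{32}q$. So fewer than $\frac{33}{32}p^{n-k}$ components have $M_K\ge p^k$. If there are other components, then $m\le p^{k-1}$. By (\ref{small}) and $u<q/32$ we have $\sum_{K\ne H}1/(mM_K)<\frac{33}{32}$, so there are at most $1+\frac{33}{32}p^{2k-2}$ of them. Since $2k-2\le n-k=\lfloor2n/3\rfloor$, we get $T\le1+\frac{33}{16}p^{n-k}$, and this is at most $3p^{n-k}$ because $T>100$. \eop

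\section{Examples}
\label{examples}

It remains to prove the existence statements. We include the constructions for completeness, and claim no novelty for them.

\subsection*{Nets of order $Q^3$ and degree $Q^2+1$}

For prime $Q$, such nets are due to Hachenberger \cite{H92}; see also \cite{H91}. Let $Q$ be any odd prime power. Using the ordinary dot and cross products on $\F_Q^3$, define a group $G$ on the set $\F_Q^3\times\F_Q^3$ by
\[
(a,\alpha)(b,\beta)=(a+b,\ \alpha+\beta+a\times b).
\]
It has order $Q^6$, and it is nonabelian because $Q$ is odd. Choose an irreducible cubic form
$g(\xi)=g_0\xi_1^3+g_1\xi_1^2\xi_2+g_2\xi_1\xi_2^2+g_3\xi_2^3$ over $\F_Q$. For $\xi\in\F_Q^2$, put
\[
n_\xi=(\xi_1,\xi_2,1),\qquad M_\xi=\mathrm{diag}(g_2\xi_1+g_3\xi_2,\ g_0\xi_1+g_1\xi_2,\ 0).
\]
With $e=(0,0,1)$, define
\[
H^{\xi}=\{(a,\,M_\xi a+cn_\xi)\ |\ a\cdot n_\xi=0,\ c\in\F_Q\},\qquad
H^{\infty}=\{(ce,\alpha)\ |\ \alpha\cdot e=0,\ c\in\F_Q\}.
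\]
These are subgroups of order $Q^3$, since the cross product of two vectors orthogonal to $n_\xi$ is a multiple of $n_\xi$. As $e\cdot n_\xi=1$, we have $H^\infty\cap H^\xi=1$.

Let $(a,\alpha)\in H^\xi\cap H^\eta$, with $\delta=\xi-\eta\ne0$. Then $a$ is orthogonal to $n_\xi$ and $n_\eta$, so $(a_1,a_2)=\gamma(\delta_2,-\delta_1)$ for some $\gamma\in\F_Q$. Moreover $M_\delta a$ lies in the span of $n_\xi$ and $n_\eta$. Therefore
\[
0=a\cdot M_\delta a=\gamma^2g(\delta).
\]
So $\gamma=0$ and $a=0$. Then $\alpha$ is a multiple of both $n_\xi$ and $n_\eta$, and $\alpha=0$. Hence $T(G)\ge Q^2+1$, which completes the proof of Theorem \ref{main}. \eop

\subsection*{Nets of even order}

Let $q=2^n$. If $n\le2$, then $\sqrt{q/8}<1$ and a cyclic group will do. For $n\ge3$, choose an even $r$ with $2\le r<n$ and $(n-1)/2\le r\le(n+3)/2$. Let $B$ be the extraspecial group of order $2^{2r+1}$ and plus type, and put
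\[
G=B\times C_2^{\,2(n-r)-1}.
\]
Squaring makes $B/Z(B)$ a hyperbolic quadratic space of dimension $2r$ over $\F_2$. As $r$ is even, this space contains $2^{r-1}+1$ totally singular $r$-spaces which pairwise intersect trivially \cite{Dye,Kan}. Their preimages in $B$ are elementary abelian, so they lift to subgroups $A_i$ of order $2^r$ which meet $Z(B)$ trivially.

The center of $G$ is elementary abelian of order $2^{2(n-r)}$, so it has a PCP with $2^{n-r}+1$ components $Z_i$. The groups $A_iZ_i$ have order $2^n$, their images in $G/Z(G)$ pairwise intersect trivially, and $A_iZ_i\cap Z(G)=Z_i$. So they form a PCP of $G$, and
\[
T(G)\ \ge\ \min\{2^{r-1},2^{n-r}\}+1\ >\ 2^{(n-3)/2}=\sqrt{q/8}.
\]
This completes the proof of Theorem \ref{struct}. \eop

\end{document}
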